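\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Exact maximisation of Feynman-Kac formulae with path-dependent potentials in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In switching linear Gaussian models, and in other models with path-dependent
potentials, the Viterbi algorithm does not apply, and the most probable hidden
path is usually approximated. We show that this path can be computed exactly and
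on-line, at an expected cost per observation that is bounded uniformly in time.
The algorithm is a deterministic pruning recursion, and all the moments of the
number of paths it retains are bounded. The potentials must be smooth and
identifiable, and forget the past at some exponential rate. The data must have
bounded conditional densities and sub-Gaussian tails, but need not come from the
model. No mixing or smallness condition is required. The result covers every
stable and identifiable switching linear Gaussian model, and mixture GARCH models
with bounded data. Finally, we show that for one fixed model in this class the
same problem is NP-hard for worst-case data.
\end{abstract}

\section{Introduction}

Feynman-Kac formulae \citep{DelMoral} express the conditional law of a hidden
Markov chain $(\Lambda_n)$, given observations $(Y_n)$, as the law of the chain
reweighted by a product of potential functions. When the chain is finite and each
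potential depends on the current state alone, the most probable path is computed
exactly, at a fixed cost per observation, by the algorithm of \citet{Viterbi}.
Two paths that end in the same state have the same future, so the less probable
one may be dropped.

This argument breaks down when the potentials depend on the whole path. The main
example is the switching linear Gaussian model \citep{AckFu}, in which each of
the exponentially many regime paths carries its own Kalman filter. Other
examples are mixture GARCH models \citep{Chopin} and communication channels with
infinite impulse response. \citet{LernerParr} proved that finding the most
probable regimes is NP-hard when the parameters of a switching linear system are
part of the input. In practice one uses pruning to a fixed number of paths
\citep{Tugnait}, decision feedback \citep{DuelHeeg}, the EM algorithm
\citep{LogoKri}, simulated annealing \citep{DouAnd}, or particle methods
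\citep{ChenLiu,GodDouWest}. None of these is guaranteed to return the optimal
path in a given time. For particle approximations of the filter,
\citet{CDR} obtained an error bound that is uniform in time. They assume that
the chain is mixing, that the potentials forget the past at rate $\tau$, and
that $\tau c^3<1$, where $c$ bounds the ratio of two values of a potential.

In this paper, we show that exponential forgetting, at any rate $\tau<1$, allows
the maximisation problem to be solved with no error at all, and at the same order
of cost as a particle filter. We drop a path when another path with the same last
$p$ states leads it by more than a multiple of $\tau^p$. Our main result, Theorem
\ref{thm:main}, states that, for identifiable models and noisy data, the number
of surviving paths and the work per observation have moments of all orders,
bounded uniformly in time. We are not aware of an earlier bound, even a
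polynomial one, on the expected cost of exact maximisation in general switching
linear Gaussian models.

Pruning by dominance is an old idea \citep{NemUll}, and the closest earlier work
comes from optimisation. For convex quadratic programs with indicator variables,
\citet{Bhathena} compare configurations that have a long overlap, as we do, and
obtain linear time under a deterministic margin assumption. For banded programs
of this type, \citet{GomHanLoz} give an approximation scheme, and \citet{FatGom}
give probabilistic guarantees based on runs of zeros, which decouple past and
future exactly. That randomness separates the best solutions of a discrete
problem is the content of the isolation lemma \citep{MVV} and of the smoothed
analysis of \citet{BV04,BV06} and \citet{RogTeng}. These results concern
objectives that are linear in independent random coefficients, and give
polynomial bounds. In our setting, an observation enters all later potentials,
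non-linearly and in a way that depends on the path.

The proof has two parts. We first show that the near-optimal paths have
subexponentially many different endings, except on an event whose probability is
exponentially small at any prescribed rate. For this we view the optimal score as
a semiconvex function of the data, and use the fact that such a function rarely
has a large subdifferential. The principle is classical \citep{AAC}, and has been
used to study ground states of disordered systems \citep{AizWehr}; see also
\citet{ChaRay} on near-optimal solutions of random problems. We need a
quantitative version in high dimension. We then show that a tie which remains
unresolved after $p$ steps is exponentially unlikely. A union bound over all
paths would require a smallness condition on $\tau$, and the first part is what
removes it.

Section \ref{sec:model} sets out the model and the hypotheses, and Section
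\ref{sec:algo} describes the recursion. Section \ref{sec:grad} shows that distant
paths have distant gradients. Section \ref{sec:count} counts the near-optimal
paths, and Section \ref{sec:ties} bounds the probability of a near tie. Section
\ref{sec:main} contains the main theorem. Section \ref{sec:appli} checks the
hypotheses for three classes of models, and proves hardness in the worst case.

\section{Model and notations\label{sec:model}}

Let $(\Lambda_n)_{n\ge0}$ be a Markov chain on a set $E$ with $M\geq 2$
elements, $M<\infty$. Its initial law $\zeta$ and transition matrices $Q_n$ are
arbitrary. We write $\mathcal A_n\subset E^{n+1}$ for the set of admissible
paths $\lambda=\lambda_{0:n}$, that is, those with positive prior probability.
The observations take values in $\mathcal Y\subset\RR^d$, a product of closed
intervals of positive length that contain zero; $\mathcal Y=\RR^d$ is allowed.
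The potential $\Psi_n(\lambda_{0:n};y_{1:n})>0$ is the density that the model
gives to $y_n$, conditional on $\lambda_{0:n}$ and $y_{1:n-1}$. We assume that
$\psi_n=\log\Psi_n$ is smooth in $y_{1:n}$. The conditional law of
$\Lambda_{0:n}$ is then proportional to $\exp S_n$, where
\[
S_n(\lambda)=\log\zeta(\lambda_0)+\sum_{k=1}^n\left\{\log Q_k(\lambda_{k-1},\lambda_k)
+\psi_k(\lambda_{0:k};y_{1:k})\right\},\qquad\lambda\in\mathcal A_n .
\]
Our aim is to maximise the score $S_n$. We set
$F_{\lambda,\lambda'}=S_n(\lambda)-S_n(\lambda')$, viewed as a function of
$y=y_{1:n}$.

The overlap $\pi(\lambda,\lambda')$ of two paths of the same length is the
largest $p\geq 0$ such that their last $p$ states coincide. The symbol
$\partial_j$ stands for the derivative with respect to any one of the $d$
coordinates of $y_j$. For $\tau\in(0,1)$, a horizon $n$, and an interval of
integers $J\subset[1,n]$, the size of the data is measured by
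\[
\phi_n=\sum_{j=1}^n\tau^{n-j}(1+|y_j|^2),\qquad
e_J=\sum_{j=1}^n\tau^{\dist(j,J)}(1+|y_j|^2),\qquad e_k=e_{\{k\}} .
\]
We make three assumptions.

\begin{hypothesis}
There exist an integer $s\ge1$, $C_0\ge1$ and $\tau\in(0,1)$ such that, for all
$n\geq 1$, $\lambda,\lambda'\in E^{n+1}$, $y\in\mathcal Y^n$, $0\le q\le s+1$ and
$j_1,\dots,j_q\in[1,n]$,
\[
\left|\partial_{j_1}\cdots\partial_{j_q}\{\psi_n(\lambda;y)-\psi_n(\lambda';y)\}\right|
\le C_0\,\tau^{\pi(\lambda,\lambda')+\sum_i(n-j_i)}\,\phi_n^{(1-q/2)^+}.
\]
\end{hypothesis}

\begin{hypothesis}
There exist an integer $r\ge1$ and $c_0>0$ with the following property. If
$r<k\le n-r$, $y\in\mathcal Y^n$, and $\lambda,\lambda'\in\mathcal A_n$ satisfy
$\lambda_k\ne\lambda'_k$, then
\[
\left|\partial_{j_1}\cdots\partial_{j_q}F_{\lambda,\lambda'}(y)\right|\ge c_0/e_k
\]
for some derivative of order $1\le q\le s$ such that $|j_1-k|\le r$.
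\end{hypothesis}

\begin{hypothesis}
There exist $a>0$ and $D\ge1$ such that, for all $n$ and all intervals
$J\subset[1,n]$, the conditional law of $Y_J$ given $Y_{[1,n]\setminus J}$ has a
Lebesgue density bounded by $D^{|J|}$, and
\[
\EE\exp\Big(a\sum_{j\in J}|Y_j|^2\Big)\le D^{|J|}.
\]
\end{hypothesis}

For $q=0$, Hypothesis 1 is a logarithmic form of the forgetting assumption of
\citet{CDR}. Hypothesis 2 says that a change of regime is visible in the
likelihood. In Section \ref{sec:appli} we deduce it from plain identifiability.
In Hypothesis 3, and throughout, $\PP$ and $\EE$ refer to the law of the data,
which need not be given by the model. For instance, the hypothesis holds for any
bounded deterministic sequence perturbed by i.i.d.\ Gaussian noise of any
positive variance.

We denote by $C$ and $c$ positive constants that depend only on $M$, $d$ and the
constants in the hypotheses, and may change from line to line. No constant in the
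paper depends on $n$. We shall use that
\begin{equation}\label{eq:energy}
\sum_{j\in J}e_j\le Ce_J,\qquad \PP(e_J>t)\le C^{|J|}e^{-at}.
\end{equation}
The first bound follows by summing geometric series. For the second, write
\[
e_J=\sum_{h\ge0}(1-\tau)\tau^h\sum_{j:\,\dist(j,J)\le h}(1+|Y_j|^2),
\]
and apply H\"older's inequality with weights $(1-\tau)\tau^h$ to get
$\EE\exp(ae_J)\le C^{|J|}$. Since $\phi_n=e_n$, all the moments of $\phi_n$ are
bounded uniformly in $n$.

\section{The pruned recursion\label{sec:algo}}

For $\lambda,\lambda'\in\mathcal A_k$ and $\theta\ge1$, we say that $\lambda'$
dominates $\lambda$ at level $\theta$ if
\[
\pi(\lambda,\lambda')\ge1\quad\text{and}\quad
S_k(\lambda')-S_k(\lambda)>\theta\,\tau^{\pi(\lambda,\lambda')}.
\]
Let $\mathcal U_k(\theta)$ be the set of paths in $\mathcal A_k$ that are not
dominated at level $\theta$. This set depends only on $\theta$ and $y_{1:k}$,
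increases with $\theta$, and contains every maximiser of $S_k$. Also,
$\mathcal U_0(\theta)=\mathcal A_0$. For $0\le k\le n$, we use the levels
\[
\theta_{k,n}=1\vee\max_{k<j\le n}L\,\tau^{(j-k)/2}\phi_j,\qquad L=\frac{C_0}{1-\sqrt\tau},
\]
with $\theta_{n,n}=1$.

\begin{lem}\label{lem:rec}
For $1\le k\le n$, let $\mathcal C_k$ be the set of admissible one-step
extensions of the paths in $\mathcal U_{k-1}(\theta_{k-1,n})$. Then
$\mathcal U_k(\theta_{k,n})$ consists of the elements of $\mathcal C_k$ that are
not dominated at level $\theta_{k,n}$ by another element of $\mathcal C_k$.
\end{lem}

\begin{proof}
Write $\theta_k=\theta_{k,n}$. By definition, $\sqrt\tau\,\theta_k\le\theta_{k-1}$
and $\sqrt\tau\,C_0\phi_k\le(1-\sqrt\tau)\theta_{k-1}$, so
\[
\tau(C_0\phi_k+\theta_k)\le\sqrt\tau\,(2-\sqrt\tau)\,\theta_{k-1}\le\theta_{k-1}.
\]
Suppose that $\lambda'$ dominates $\lambda$ at time $k-1$ and level
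$\theta_{k-1}$, with overlap $p$, and that $(\lambda,x)$ is admissible. Since
$p\ge1$, the path $(\lambda',x)$ is admissible, and its last transition has the
same probability. By Hypothesis 1,
\[
S_k(\lambda',x)-S_k(\lambda,x)>\theta_{k-1}\tau^p-C_0\phi_k\tau^{p+1}\ge\theta_k\tau^{p+1}.
\]
Hence $\mathcal U_k(\theta_k)\subset\mathcal C_k$. Moreover, domination is a
strict partial order, because
$\pi(\lambda,\lambda'')\ge\pi(\lambda,\lambda')\wedge\pi(\lambda',\lambda'')$.
Any dominated path is therefore dominated by an element of
$\mathcal U_k(\theta_k)$, and this element belongs to $\mathcal C_k$.
\end{proof}

The on-line algorithm stores the sets $\mathcal U_k(\theta_{k,n})$, $k\le n$. With
each path it keeps its score, a pointer to its parent, the quantities needed to
update its potential, and the values of $\tau^\pi$ for the other paths in the
same set. When $y_n$ arrives, it performs three steps.
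\begin{enumerate}
\item Compute $\phi_n=\tau\phi_{n-1}+1+|y_n|^2$ and the least $b_n\ge1$ such that
$L\tau^{b_n/2}\phi_n\le1$. For $k\le n-b_n$ one has
$\theta_{k,n}=\theta_{k,n-1}$, so the corresponding sets are unchanged.
\item For $k=(n-b_n)^++1,\dots,n$, update the level and compute
$\mathcal U_k(\theta_{k,n})$ by Lemma \ref{lem:rec}.
\item Return a pointer to a path of largest score in $\mathcal U_n(1)$.
\end{enumerate}
The only inputs besides the model are $C_0$ and $\tau$, and any valid pair will
do. We count as one operation an arithmetic operation or comparison on real
numbers, or one recursive update of a potential, such as a Kalman step. The
number $T_n$ of operations at time $n$ then satisfies
\begin{equation}\label{eq:cost}
T_n\le C\sum_{i=1}^{b_n\wedge n}\left|\mathcal U_{n-i}(\theta_{n-i,n})\right|^2 .
\end{equation}

\section{Separation of gradients\label{sec:grad}}

For an interval $I\subset[1,n]$, let $\nabla_I^qF$ be the array of all the
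derivatives of order $q$ of $F$ in the coordinates of $y_I$. We write
$|\nabla_I^qF|$ for its Euclidean norm, and $\nabla_I=\nabla_I^1$.

\begin{lem}\label{lem:reg}
Let $\lambda,\lambda'\in\mathcal A_n$ have overlap $p$, and let
$F=F_{\lambda,\lambda'}$.
\begin{enumerate}
\item[(a)] $|\partial_jF|\le C\tau^{(p-n+j)^+}e_j^{1/2}$.
\item[(b)] For $2\le q\le s+1$,
$|\partial_{j_1}\cdots\partial_{j_q}F|\le C\tau^{\max_i j_i-\min_i j_i}$.
\item[(c)] If $e_k\le t$, all the indices of the derivative in Hypothesis 2 are
within $r_t=C(1+\log t)\geq r$ of $k$.
\item[(d)] For $1\le q\le s$, the Jacobian matrix of $y_I\mapsto\nabla_I^qF$ has
operator norm at most $C$. For $q\le s-1$, this matrix is a $C$-Lipschitz
function of $y_I$, from the supremum norm to the operator norm.
\end{enumerate}
\end{lem}

\begin{proof}
Only the potentials $\psi_m$ with $m\ge j$ depend on $y_j$, and at such times the
overlap is at least $(p-n+j)^+$. Thus (a) follows from Hypothesis 1, the
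Cauchy-Schwarz inequality, and
\[
\sum_{m=j}^n\tau^{m-j}\phi_m\le\sum_{i=1}^n(1+|y_i|^2)\sum_{m\ge i\vee j}\tau^{2m-i-j}\le Ce_j .
\]
Summing Hypothesis 1 over $m\ge\max_ij_i$ gives (b), and (c) follows from (b).
By (b), the moduli of the derivatives of a given order $2\le q\le s+1$ with one
index fixed have a sum at most $C$. This bounds the row sums and the column sums
of the Jacobian matrix. By the mean value theorem, it also bounds those of its
increments by $C$ times the supremum norm of the increment of $y_I$. Schur's test
gives (d).
\end{proof}

We shall use that, for $v\le d\ell$, a Euclidean ball of radius $t\sqrt\ell$ in
$\RR^v$ has volume at most
\begin{equation}\label{eq:ball}
e^{\ell/2}\int_{\RR^v}e^{-|u|^2/2t^2}\,du\le C^\ell t^v .
\end{equation}

\begin{lem}\label{lem:sep}
For all $\delta\in(0,1)$ and $K,R\ge1$, there exist $\kappa>0$ and $\ell_0$ with
the following property. If $\ell_0\le\ell\le n$, $I=[n-\ell+1,n]$, and
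$\lambda,\lambda'\in\mathcal A_n$ differ at $\delta\ell$ or more positions of
$I$, then
\[
\PP\left(e_I\le R\ell,\ |\nabla_IF_{\lambda,\lambda'}(Y)|\le\kappa\sqrt\ell\right)\le e^{-K\ell}.
\]
\end{lem}

\begin{proof}
Write $F=F_{\lambda,\lambda'}$, and assume $e_I\le R\ell$. By \eqref{eq:energy},
at most $\delta\ell/2$ times $k\in I$ have $e_k>t$, where $t=2CR/\delta$. So, for
$\ell$ large, at least $\delta\ell/4$ times $k$ satisfy
$\lambda_k\ne\lambda'_k$, $e_k\le t$ and $[k-r_t,k+r_t]\subset I$. By Hypothesis 2
and Lemma \ref{lem:reg}(c), each of them provides an entry of modulus at least
$c_0/t$ in one of the arrays $\nabla_I^qF$, $q\le s$. A given entry is provided by
at most $2r+1$ times. Hence there is $\kappa_s>0$, depending on $\delta$ and $R$,
such that
\[
\max_{1\le q\le s}|\nabla_I^qF|>\kappa_s\sqrt\ell .
\]
We choose $\kappa_s\ge\kappa_{s-1}\ge\dots\ge\kappa_1=\kappa$, in this order. On
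the event of the lemma, there is a least $q$ such that
$|\nabla_I^{q+1}F|>\kappa_{q+1}\sqrt\ell$, and $1\le q\le s-1$. Fix the
observations outside $I$. Then $Y_I$ belongs to
\[
Z_q=\left\{u\in\mathcal Y^\ell:\ |u|\le\sqrt{R\ell},\ \
|\nabla_I^qF(u)|\le\kappa_q\sqrt\ell,\ \ |\nabla_I^{q+1}F(u)|>\kappa_{q+1}\sqrt\ell\right\}.
\]
It remains to bound the volume of this set.

Let $H=\nabla_I^qF$. At a point of $Z_q$, the $d\ell$ singular values of the
Jacobian of $H$ are at most $C$, and their squares sum to more than
$\kappa_{q+1}^2\ell$. Therefore at least
$v=\lceil\kappa_{q+1}^2\ell/2C^2\rceil$ of them are not smaller than
$\sigma=\kappa_{q+1}/\sqrt{2d}$. Tile $\RR^{d\ell}$ with cubes of side
$1\wedge(\sigma/2C)$. In a cube that meets $Z_q$, pick a point of $Z_q$, and let
$V$ be spanned by the first $v$ right singular vectors at this point. By Lemma
\ref{lem:reg}(d),
\[
|H(u)-H(u')|\ge\frac\sigma2|u-u'|
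\]
for all $u,u'\in\mathcal Y^\ell$ in the cube such that $u-u'\in V$. Within the
cube, the sections of $Z_q$ parallel to $V$ thus have diameter at most
$4\kappa_q\sqrt\ell/\sigma$. The projection of the cube on $V^\perp$ lies in a
ball of radius $\sqrt{d\ell}$. By Fubini's theorem and \eqref{eq:ball}, the part
of $Z_q$ in the cube has volume at most $C^\ell(4\kappa_q/\sigma)^v$.

All the cubes that meet $Z_q$ lie in the ball of radius
$\sqrt{R\ell}+\sqrt{d\ell}$. By \eqref{eq:ball}, their number is at most
$C_1^\ell$, where $C_1$ depends on $R$ and $\kappa_{q+1}$ but not on $\kappa_q$.
Hypothesis 3 now bounds the conditional probability of $Z_q$ by
$(CC_1D)^\ell(4\kappa_q/\sigma)^v$. As $v/\ell$ is bounded below, this is at most
$e^{-K\ell}/s$ for $\kappa_q$ small enough.
\end{proof}

\section{Number of near-optimal paths\label{sec:count}}

The next lemma takes the place of the isolation lemma. It does not involve the
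number of functions in the family.

\begin{lem}\label{lem:convex}
Let $(f_\lambda)$ be a finite family of smooth functions on a closed convex subset
of $\RR^N$, whose Hessian matrices have no eigenvalue below $1$, and let
$f=\max_\lambda f_\lambda$. Let $\nu,m\ge1$ be integers, $0<\sigma\le\rho$, and
\[
0<t\le\frac\sigma2\left(\frac{\sigma}{8\rho}\right)^{m-1}.
\]
Let $\mathcal B$ be the set of points $u$ at which there are $\nu$ indices
$\lambda$ such that $f_\lambda(u)\ge f(u)-t^2$, and whose gradients
$\nabla f_\lambda(u)$ have norm at most $\rho$ and mutual distances at least
$\sigma$. Then
\[
\vol(\mathcal B)\le4^N\nu^{-m}\vol B(0,2\rho).
\]
\end{lem}

\begin{proof}
For $u\in\mathcal B$, let $g_1,\dots,g_\nu$ be such gradients, and let $G(u)$ be
their convex hull. For every $g\in G(u)$ and every $u'$,
\[
f(u')\ge f(u)-t^2+g\cdot(u'-u)+\tfrac12|u'-u|^2 ,
\]
since this holds for each $g_i$ and is affine in $g$. If $u'\in\mathcal B$ and
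$g'\in G(u')$, we add the symmetric inequality and get
$|g-g'|\,|u-u'|\ge|u-u'|^2-2t^2$. Hence
\begin{equation}\label{eq:expand}
|u-u'|\ge2t\quad\Longrightarrow\quad\dist(G(u),G(u'))\ge t .
\end{equation}
Next, let $\vartheta=\sigma/8\rho$. The set $G(u)$ contains the $\nu^m$ points
\[
(1-\vartheta)\sum_{i=0}^{m-1}\vartheta^ig_{a_i}+\vartheta^mg_1,\qquad
a_0,\dots,a_{m-1}\in[1,\nu].
\]
Two of them whose labels first differ at position $i$ are at distance at least
$(1-\vartheta)\vartheta^i\sigma-2\rho\vartheta^{i+1}\ge\vartheta^i\sigma/2\ge t$.

Take $n_0$ points of $\mathcal B$ with mutual distances at least $2t$. By
\eqref{eq:expand}, they give $n_0\nu^m$ points of $B(0,\rho)$ with mutual
distances at least $t$, so
\[
n_0\,\nu^m\vol B(0,t/2)\le\vol B(0,2\rho).
\]
We may therefore take $n_0$ maximal. The balls of radius $2t$ around the $n_0$
points then cover $\mathcal B$, and each has volume $4^N\vol B(0,t/2)$.
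\end{proof}

Let $\mathcal X\subset\mathcal A_n$ be a deterministic, non-empty set of paths.
For $\ell\le n$, let $\mathcal N_\ell(x)$ be the number of distinct endings
$\lambda_{n-\ell+1:n}$ among the paths $\lambda\in\mathcal X$ such that
$S_n(\lambda)\ge\max_{\mathcal X}S_n-x$.

\begin{lem}\label{lem:count}
For all $\varepsilon>0$ and $K\ge1$, there exist $\eta>0$ and $\ell_0$ such that,
for all $\ell_0\le\ell\le n$ and all $\mathcal X$,
\[
\PP\left(\mathcal N_\ell(\eta\ell)>e^{\varepsilon\ell}\right)\le e^{-K\ell}.
\]
\end{lem}

\begin{proof}
Let $I=[n-\ell+1,n]$. By \eqref{eq:energy}, choose $R$ such that
$\PP(e_I>R\ell)\le e^{-(K+1)\ell}$. Choose $\delta$ such that Hamming balls of
radius $\delta\ell$ in $E^\ell$ have at most $e^{\varepsilon\ell/2}$ elements.

We first make Lemma \ref{lem:sep} uniform over paths. Group the admissible paths
according to their last $2\ell\wedge(n+1)$ states, and fix a representative in
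each group. Apply Lemma \ref{lem:sep}, with $K+1+4\log M$ in place of $K$, to
those of the at most $M^{4\ell}$ pairs of representatives that differ at
$\delta\ell$ or more positions of $I$. If $e_I\le R\ell$, then by Lemma
\ref{lem:reg}(a) and \eqref{eq:energy}, the gradients $\nabla_IS_n$ of a path and
of its representative differ by at most $C\tau^\ell\sqrt{R\ell}$. This is less
than $\kappa\sqrt\ell/4$ for $\ell$ large. So there is an event $\Omega$, of
probability at least $1-2e^{-(K+1)\ell}$, on which $e_I\le R\ell$ and
\[
|\nabla_IF_{\lambda,\lambda'}(Y)|\ge\sigma:=\kappa\sqrt\ell/2
\]
for all admissible paths that differ at $\delta\ell$ or more positions of $I$.

Now fix the observations outside $I$, and a path $\lambda^*\in\mathcal X$. For
$\lambda\in\mathcal X$ and $u=y_I$, let
\[
f_\lambda(u)=F_{\lambda,\lambda^*}(u)+\tfrac12(C+1)|u|^2,
\]
with $C$ as in Lemma \ref{lem:reg}(d). These functions satisfy the assumption of
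Lemma \ref{lem:convex}, with $N=d\ell$, and
$f_\lambda-f_{\lambda'}=F_{\lambda,\lambda'}$. On $\Omega$, their gradients at
$Y_I$ have norm at most $\rho:=C\sqrt{R\ell}$, and we may assume
$\rho\ge\sigma$.

Suppose that $\Omega$ holds and $\mathcal N_\ell(\eta\ell)>e^{\varepsilon\ell}$.
By greedy selection, there are $\nu=\lceil e^{\varepsilon\ell/2}\rceil$ paths
within $\eta\ell$ of the maximum, any two of which differ at $\delta\ell$ or more
positions of $I$. Thus $Y_I\in\mathcal B$, with $t=\sqrt{\eta\ell}$. The ratio
$\sigma/\rho$ does not depend on $\ell$. Hence, for any given $m$, the condition
on $t$ in Lemma \ref{lem:convex} holds for all $\ell$ if $\eta$ is small enough.
By that lemma, \eqref{eq:ball} and Hypothesis 3,
\[
\PP(Y_I\in\mathcal B)\le\left(CR^{d/2}\right)^\ell e^{-m\varepsilon\ell/2}.
\]
We choose $m$ so that the right-hand side is at most $e^{-(K+1)\ell}$, and then
$\eta$. The total probability is at most $3e^{-(K+1)\ell}\le e^{-K\ell}$.
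\end{proof}

\section{Probability of a near tie\label{sec:ties}}

In this section, all the paths of $\mathcal X$ have the same initial state. We
call $\lambda\in\mathcal X$ $p$-efficient if
\[
S_n(\lambda)\ge\max_{\mathcal X}S_n-1\qquad\text{and}\qquad
S_n(\lambda)\ge\max_{\lambda'\in\mathcal X:\,\pi(\lambda,\lambda')\ge p}S_n(\lambda')-\tau^{p/2}.
\]

\begin{lem}\label{lem:tie}
There exist $c_*>0$ and $p_0$ such that, for all $p_0\le p<n-r$ and all such
$\mathcal X$, the probability that two $p$-efficient paths have overlap exactly
$p$ is at most $e^{-c_*p}$.
\end{lem}

\begin{proof}
Throughout, $p$ is large. Let
\[
k=n-p,\qquad \ell=2p\wedge n,\qquad h=\lfloor\sqrt p\rfloor,\qquad
J=[k-h,k+h]\cap[1,n],
\]
so that $p<\ell\le2p$. Let $Y^0$ be obtained from $Y$ by setting $Y_J$ to zero.
We integrate Lemma \ref{lem:reg}(a) along the segment from $Y^0$ to $Y$, and use
$|Y_j|\le e_j^{1/2}$ and \eqref{eq:energy}. This gives a constant $C_2$ such
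that, for $\lambda,\lambda'\in\mathcal X$,
\begin{equation}\label{eq:move}
|F_{\lambda,\lambda'}(Y)-F_{\lambda,\lambda'}(Y^0)|\le
\begin{cases}
C_2e_J&\text{in all cases,}\\
C_2\tau^{p/2}e_J&\text{if the last $\ell$ states coincide.}
\end{cases}
\end{equation}
In the second case, either the paths are equal, or their overlap is at least $2p$
and $2p-n+j\ge p-h\ge p/2$ for $j\in J$.

Let $\gamma=3^{-s-1}\log(1/\tau)$. Take $\eta$ from Lemma \ref{lem:count}, with
$\varepsilon=\gamma/8$ and $K=1$. Let $\Omega$ be the event
$\{e_J\le(1\wedge\eta/4C_2)p\}$. By \eqref{eq:energy}, $\PP(\Omega^c)\le e^{-cp}$.

We first construct a short list of candidates that does not depend on $Y_J$. For
each ending $z$ of length $\ell$ that occurs in $\mathcal X$, let $\lambda^z$ be
the first path, in a fixed order, that maximises the score at $Y^0$ among the
paths of $\mathcal X$ ending with $z$. Let $\mathcal L$ be the set of those
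$\lambda^z$ whose score at $Y^0$ is within $\eta p/2$ of the maximum over
$\mathcal X$. On $\Omega$, by \eqref{eq:move}, they are within $\eta\ell$ of the
maximum at $Y$. So $|\mathcal L|\le\mathcal N_\ell(\eta\ell)$, and
\begin{equation}\label{eq:list}
\PP\left(\Omega,\ |\mathcal L|>e^{\gamma p/4}\right)\le e^{-p}.
\end{equation}
Suppose that $\Omega$ holds, and that $\lambda$ is $p$-efficient with ending $z$.
At $Y^0$ its score is within $1+\eta p/4\le\eta p/2$ of the maximum, so
$\lambda^z\in\mathcal L$. By \eqref{eq:move} and efficiency,
\[
-C_2p\,\tau^{p/2}\le F_{\lambda^z,\lambda}(Y)\le\tau^{p/2}.
\]
Two $p$-efficient paths with overlap $p$ differ at time $k$, and their scores
differ by at most $\tau^{p/2}$. They therefore yield two paths in $\mathcal L$
that differ at time $k$, and whose score difference $F$ satisfies
$|F(Y)|\le\tau^{p/3}$.

We now fix the observations outside $J$, and two paths in $\mathcal L$ that
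differ at time $k$. We bound the volume of
\[
Z=\{y_J:\ e_J\le p,\ |F|\le\tau^{p/3}\}\subset[-\sqrt p,\sqrt p]^{d|J|}.
\]
Let $\delta_q=\tau^{p/3^{q+1}}$. Then $\delta_0=\tau^{p/3}$,
$\delta_q=\delta_{q+1}^3$, and $\delta_s=e^{-\gamma p}<c_0/p$. On $Z$ we have
$e_k\le p$, and $r_p\le h$. By Hypothesis 2 and Lemma \ref{lem:reg}(c), at each
point of $Z$ some derivative of $F$ in the coordinates of $y_J$, of order between
$1$ and $s$, exceeds $\delta_s$ in modulus. Let $q+1$ be the least order at which
such a derivative exceeds $\delta_{q+1}$. Then $0\le q\le s-1$, and there are a
derivative $G$ of $F$ of order $q$ and a coordinate $x$ of $y_J$ such that
\begin{equation}\label{eq:ladder}
|G|\le\delta_q,\qquad|\partial G/\partial x|>\delta_{q+1}.
\end{equation}
By Lemma \ref{lem:reg}(b), $|\partial^2G/\partial x^2|\le C$. Fix the other
coordinates, and cut the range of $x$ into at most $C\sqrt p/\delta_{q+1}$
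intervals of length at most $\delta_{q+1}/2C$. If \eqref{eq:ladder} holds
somewhere in one of them, then $|\partial G/\partial x|\ge\delta_{q+1}/2$ on all
of it, so \eqref{eq:ladder} holds there on a set of length at most
$4\delta_q/\delta_{q+1}$. The total length is thus at most
\[
C\sqrt p\,\delta_q/\delta_{q+1}^2=C\sqrt p\,\delta_{q+1}\le C\sqrt p\,e^{-\gamma p}.
\]
There are at most $s(d|J|)^s$ choices of $(G,x)$, and $|J|\le2\sqrt p+1$. By
Hypothesis 3, the conditional probability of $Z$ is at most
\[
D^{|J|}\,s(d|J|)^s\,(2\sqrt p)^{d|J|}\,C\sqrt p\,e^{-\gamma p}
=e^{-\gamma p+O(\sqrt p\log p)}.
\]
The list $\mathcal L$ is a function of the observations outside $J$. When
$|\mathcal L|\le e^{\gamma p/4}$, we may therefore sum this bound over its at most
$e^{\gamma p/2}$ pairs. Adding \eqref{eq:list} and $\PP(\Omega^c)$ gives the
result.
\end{proof}

\section{Main result\label{sec:main}}

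We first bound the number of survivors at a deterministic level. We write
$\Vert\cdot\Vert_q$ for the norm of $L^q(\PP)$.

\begin{lem}\label{lem:fixed}
For each $q\ge1$, there exists $C_q$ such that, for all $n\ge0$ and $\theta\ge1$,
\[
\big\Vert\,|\mathcal U_n(\theta)|\,\big\Vert_q\le C_q\,\theta^{3\log M/\log(1/\tau)}.
\]
\end{lem}

\begin{proof}
Let $p_1=1+\lfloor\log\theta/\log(1/\tau)\rfloor$, so that $\theta\tau^{p_1}\le1$.
Partition $\mathcal A_n$ into at most $M^{r+1+p_1}$ classes, according to the
first $r+1$ states and the last $p_1$ states. Fix a class $\mathcal X$, and let
$\mathcal V=\mathcal U_n(\theta)\cap\mathcal X$. As the paths in $\mathcal V$ are
not dominated, they are within $1$ of $\max_{\mathcal X}S_n$. For $p\ge2p_1$ one
has $\theta\tau^p\le\tau^{p/2}$, so they are also $p$-efficient.

Let $\Pi$ be the largest overlap between two distinct paths of $\mathcal V$, with
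$\Pi=0$ if there are no two such paths. Then $|\mathcal V|\le M^{\Pi+1}$. If
$\Pi=p\ge1$, then $p<n-r$, and the paths of $\mathcal V$ have distinct endings of
length $p+1$, so $|\mathcal V|\le\mathcal N_{p+1}(1)$.

Apply Lemma \ref{lem:count} with $\varepsilon=c_*/2q$ and $K=1+q\log M$, and let
$p_2=2p_1+\lceil p_0+\ell_0+1/\eta\rceil$. For $p\ge p_2$, Lemma \ref{lem:tie}
gives $\PP(\Pi=p)\le e^{-c_*p}$. On $\{\Pi=p\}$, we distinguish according to
whether $\mathcal N_{p+1}(1)$ exceeds $e^{\varepsilon(p+1)}$, and obtain
\[
\EE|\mathcal V|^q\le M^{qp_2}+\sum_{p\ge p_2}
\left\{e^{c_*(p+1)/2}e^{-c_*p}+M^{q(p+1)}e^{-K(p+1)}\right\}.
\]
The series converges, so $\Vert\,|\mathcal V|\,\Vert_q\le C_qM^{2p_1}$. Summing
over the classes gives the bound $C_qM^{3p_1}$.
\end{proof}

\begin{thm}\label{thm:main}
Under Hypotheses 1 to 3, the algorithm of Section \ref{sec:algo} returns an exact
maximiser of $S_n$ at every time $n$. For every $q\ge1$,
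\[
\sup_{0\le k\le n}\EE\,|\mathcal U_k(\theta_{k,n})|^q<\infty
\qquad\text{and}\qquad\sup_{n\ge1}\EE\,T_n^q<\infty,
\]
where the first supremum is over both $k$ and $n$. The bounds depend only on $q$,
$M$, $d$ and the constants in the hypotheses.
\end{thm}

\begin{proof}
Exactness follows from Lemma \ref{lem:rec}, since $\mathcal U_n(1)$ contains the
maximisers. We have
\[
\theta_{k,n}\le1+L\sum_{j=k+1}^n\tau^{(j-k)/2}\phi_j,
\]
so all the moments of $\theta_{k,n}$ are bounded uniformly in $k$ and $n$. As
$\mathcal U_k(\theta)$ increases with $\theta$, the Minkowski and Cauchy-Schwarz
inequalities give
\[
\big\Vert\,|\mathcal U_k(\theta_{k,n})|\,\big\Vert_q\le\sum_{i\ge0}
\PP(\theta_{k,n}\ge2^i)^{1/2q}\,\big\Vert\,|\mathcal U_k(2^{i+1})|\,\big\Vert_{2q}.
\]
By Lemma \ref{lem:fixed} and Markov's inequality with a high enough moment, this
is bounded uniformly. Finally, $\PP(b_n\ge i)\le C\tau^{i/2}$ by Markov's
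inequality, and \eqref{eq:cost} gives
\[
\Vert T_n\Vert_q\le C\sum_{i=1}^n\PP(b_n\ge i)^{1/2q}\,
\big\Vert\,|\mathcal U_{n-i}(\theta_{n-i,n})|\,\big\Vert_{4q}^2 ,
\]
which is bounded uniformly in $n$.
\end{proof}

Minkowski's inequality and the Borel-Cantelli lemma give the following
consequence.

\begin{cor}
For every $q\ge1$, the total cost of computing exact maximisers at all times up to
$n$ satisfies $\Vert T_1+\dots+T_n\Vert_q\le C_qn$. Almost surely,
$T_n=o(n^\varepsilon)$ for every $\varepsilon>0$.
\end{cor}

\section{Applications to practical models\label{sec:appli}}

In this section, constants may also depend on the model. We start with a criterion
for models in which $(Y_n)$ is Gaussian given the regime path, with
$\mathcal Y=\RR^d$. Let $m_n$ be the conditional mean of $Y_n$, and
$\Gamma_{nj}$, $j\le n$, the conditional covariance of $Y_n$ and $Y_j$. Both are
functions of $\lambda_{0:n}$. Let $\Gamma$ be the covariance matrix of $Y_{1:n}$,
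and let primes refer to a second path $\lambda'$. We consider the following
conditions, where $\varrho\in(0,1)$.
\begin{enumerate}
\item[(G1)] The eigenvalues of $\Gamma$ are at least $c$, $|m_n|\le C$, and
$\Vert\Gamma_{nj}\Vert\le C\varrho^{n-j}$.
\item[(G2)] $|m_n-m'_n|+\Vert\Gamma_{nj}-\Gamma'_{nj}\Vert\le
C\varrho^{\pi(\lambda_{0:n},\lambda'_{0:n})}$ for all $j\le n$.
\item[(G3)] There exist $r_0$ and $c_1>0$ such that, if $k>r_0$ and
$\lambda_k\ne\lambda'_k$, then
$|m_i-m'_i|+\Vert\Gamma_{ij}-\Gamma'_{ij}\Vert\ge c_1$ for some
$i,j\in[k-r_0,k+r_0]$.
\end{enumerate}

\begin{lem}\label{lem:gauss}
Conditions (G1) to (G3) imply Hypotheses 1 and 2, with $s=2$. Hypothesis 3 holds
for data generated by any model that satisfies (G1), whatever the law of its
regimes.
\end{lem}

\begin{proof}
Let $P=\Gamma^{-1}$. We first show that its blocks decay, by the argument of
\citet{CombesThomas}. Let $W$ be block diagonal, with blocks
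$e^{\vartheta i}I_d$. For $|\vartheta|$ small, Schur's test gives
$\Vert W\Gamma W^{-1}-\Gamma\Vert\le c/2$, hence
$\Vert WPW^{-1}\Vert\le2/c$. Taking both signs of $\vartheta$, we get
$\Vert P_{ij}\Vert\le C\varrho_1^{|i-j|}$ for some $\varrho_1\in(\varrho,1)$. The
eigenvalues of $P_{nn}$ are bounded away from zero and infinity, and
\[
\psi_n=\tfrac12\log\det(P_{nn}/2\pi)-\tfrac12\xi^{\top}P_{nn}^{-1}\xi,\qquad
\xi=\sum_{j\le n}P_{nj}(y_j-m_j).
\]
Let two paths have overlap $p$ at time $n$. By (G2),
\[
|m_i-m'_i|+\Vert\Gamma_{ij}-\Gamma'_{ij}\Vert\le C\varrho^{(p-n+i)^+},\qquad i,j\le n.
\]
The identity $P-P'=P(\Gamma'-\Gamma)P'$ then gives, for
$\varrho_2\in(\varrho_1,1)$,
\[
\sum_j\Vert P_{nj}-P'_{nj}\Vert+\Big|\sum_j(P_{nj}m_j-P'_{nj}m'_j)\Big|\le C\varrho_2^p .
\]
So $\psi_n(\lambda)-\psi_n(\lambda')$ is a quadratic polynomial in $y$ whose
coefficients are at most $C\varrho_2^p$. The coefficient of a monomial involving
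$y_j$ is also at most $C\varrho_2^{n-j}$. Hypothesis 1 follows, with
$\tau=\varrho_2^{1/3}$.

Now let $F=F_{\lambda,\lambda'}$, with $\lambda_k\ne\lambda'_k$. Its Hessian
matrix is $\Delta=P'-P$, and
\[
m-m'=\Gamma\,\nabla F(m'),\qquad\Gamma-\Gamma'=\Gamma\Delta\Gamma'.
\]
The entries of $\nabla F(m')$ and $\Delta$ are bounded, and the blocks of
$\Gamma$ and $\Gamma'$ decay. By (G3), there are thus constants $r\ge r_0$ and
$c_2>0$, and a coordinate of some $y_i$ with $|i-k|\le r$, such that
\[
|\partial_iF(m')|+\omega\ge c_2,\qquad\omega=\max_j|\partial_i\partial_jF|.
\]
Since $|\partial_i\partial_jF|\le C\sqrt\omega\,\tau^{|i-j|}$, we have
$|\partial_iF(y)-\partial_iF(m')|\le C\sqrt{\omega e_k}$ for all $y$. Hence either
$\omega\ge c/e_k$ or $|\partial_iF(y)|\ge c_2/2$, which is Hypothesis 2.

Finally, given the regimes and the observations outside $J$, the vector $Y_J$ is
Gaussian with precision matrix $P_{JJ}$, whose norm is bounded. Given the regimes
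alone, its mean has bounded entries and its covariance has bounded norm. Both
bounds of Hypothesis 3 thus hold conditionally on the regimes, and are preserved
by averaging over them.
\end{proof}

\subsection{Switching linear Gaussian models}\label{sec:kalman}

We consider, in any dimension, the model behind the mixture Kalman filter:
\begin{eqnarray*}
X_n&=&A(\Lambda_n)X_{n-1}+b(\Lambda_n)+W_n,\\
Y_n&=&H(\Lambda_n)X_n+g(\Lambda_n)+V_n .
\end{eqnarray*}
Given the regimes, $X_0$ and the noises are independent and Gaussian, and the law
of $X_0$ is fixed. The noises are centred, with covariances $w(\Lambda_n)$ and
$v(\Lambda_n)$. The matrices $v$ are positive definite, while $w$ and the
covariance of $X_0$ may be singular. We assume two properties.
\begin{enumerate}
\item The model is stable:
$\Vert A(\lambda_n)\cdots A(\lambda_1)\Vert\le C\varrho^n$ for all paths, with
$\varrho<1$.
\item The model is identifiable: when the recursion is run from time $-\infty$,
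distinct sequences $\lambda\in E^{\mathbb Z}$ give distinct laws to
$(Y_n)_{n\in\mathbb Z}$.
\end{enumerate}

\begin{cor}\label{cor:kalman}
For such a model, Theorem \ref{thm:main} holds for all data that satisfy
Hypothesis 3, and in particular for data generated by the model.
\end{cor}

\begin{proof}
By stability, the conditional mean and covariance of $X_n$ are bounded, and differ
by at most $C\varrho^p$ for two paths with overlap $p$. Moreover,
\[
\Gamma_{nj}=H(\lambda_n)A(\lambda_n)\cdots A(\lambda_{j+1})\Var(X_j)H(\lambda_j)^{\top}
+\mathbf 1_{\{j=n\}}v(\lambda_n).
\]
This gives (G1) and (G2). If (G3) fails, then for each $i\geq 1$ there are two
paths that differ at a time $k_i>i$, and whose means and covariances on
$[k_i-i,k_i+i]$ differ by less than $1/i$. Shift $k_i$ to the origin and extract a
subsequence along which both paths converge. By stability, the moments converge
to those of the model run from $-\infty$. The two limits differ at time $0$ and
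give the same Gaussian law, which contradicts identifiability.
\end{proof}

Take for instance the scalar model of \citet{CDR}, where $A=h$, $H=1$ and
$b=g=0$. It is enough that $0<|h|<1$, $v>0$, $w>0$, and that distinct regimes have
distinct triples $(h,v,w)$. Indeed, the law of the observations determines
$h(\lambda_n)=\Gamma_{n,n-2}/\Gamma_{n-1,n-2}$, then
$\Var(X_n)=\Gamma_{n+1,n}/h(\lambda_{n+1})$, and then $w(\lambda_n)$ and
$v(\lambda_n)$. No bound on the observations is needed.

Tracking models, in which $A$ has unit or larger eigenvalues, can also be treated
when only the inputs and the noise covariances switch. Assume that $A$ and $H$ are
constant, $g=0$, the matrices $w$ are positive definite, and $A-BH$ has spectral
radius less than one for some matrix $B$. Let
\[
\hat X_1=0,\qquad\tilde Y_n=Y_n-H\hat X_n,\qquad\hat X_{n+1}=A\hat X_n+B\tilde Y_n .
\]
This change of variables is causal and has unit Jacobian, so it leaves the scores
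unchanged. With $\tilde X_n=X_n-\hat X_n$,
\[
\tilde Y_n=H\tilde X_n+V_n,\qquad
\tilde X_{n+1}=(A-BH)\tilde X_n+b(\Lambda_{n+1})+W_{n+1}-BV_n .
\]
This model is stable. The covariance of $V_n$ given $W_{n+1}-BV_n$ is bounded
below, which gives the lower bound in (G1). The proof of Corollary
\ref{cor:kalman} thus applies to $(\tilde Y_n)$, provided the transformed model is
identifiable.

\subsection{Mixture GARCH models}

Here $\Psi_n$ is the centred Gaussian density at $y_n$ with variance
\[
\sigma_n^2=\alpha(\lambda_n)+\beta(\lambda_n)y_{n-1}^2+\gamma(\lambda_n)\sigma_{n-1}^2 ,
\]
where $y_0=0$ and $\sigma_0^2>0$ is a function of $\lambda_0$. We assume that
$\alpha>0$, $\beta>0$, $0\le\gamma<1$, and that distinct regimes have distinct
triples $(\alpha,\beta,\gamma)$. The scores are no longer quadratic in the data.

\begin{cor}
For this model, Theorem \ref{thm:main} holds for all data that take values in a
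bounded interval and satisfy Hypothesis 3.
\end{cor}

\begin{proof}
Take for $\mathcal Y$ a compact interval that contains the data and zero, and let
$\varrho\in(\max\gamma,1)$. One has $\sigma_n^2=u_n+\sum_{j<n}w_{nj}y_j^2$, where
$u_n$ is bounded away from zero and infinity and
$0\le w_{nj}\le C\varrho^{n-j}$. For two paths with overlap $p$,
\[
|u_n-u'_n|+\sum_j|w_{nj}-w'_{nj}|\le C\varrho^p .
\]
Now $\psi_n$ is a smooth function of $(\sigma_n^2,y_n)$ on a compact set. By the
chain rule, a derivative of $\psi_n$ of a given order is at most $C\varrho^{n-j}$
for each of its indices $j$, and differs by at most $C\varrho^p$ between the two
paths. So Hypothesis 1 holds for every $s$, with $\tau=\varrho^{1/(s+2)}$.

Suppose that Hypothesis 2 fails for $s=r=i$ and $c_0=1/i$, for every $i$. Shift
the time $k$ to the origin and extract a convergent subsequence. We obtain
$\lambda,\lambda'\in E^{\mathbb Z}$ with $\lambda_0\ne\lambda'_0$, and
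$y\in\mathcal Y^{\mathbb Z}$, at which all the termwise derivatives of
$\sum_n\{\psi_n(\lambda)-\psi_n(\lambda')\}$ vanish.

Fix $k\in\mathbb Z$, and let $(y_{k-2},y_{k-1},y_k)$ vary in $\RR^3$. The sum of
the increments of the terms is real analytic, because it converges uniformly on a
complex neighbourhood of each point. It is therefore identically zero. As
$y_k\to\infty$, the increment of term $k$ is
\[
-\tfrac12y_k^2\left\{\sigma_k^{-2}(\lambda)-\sigma_k^{-2}(\lambda')\right\}+O(1).
\]
That of term $n>k$ is at most $C\log(1+C\varrho^{n-k}y_k^2)$ in modulus, and these
bounds sum to $O(\log^2y_k)$. Hence $\sigma_k^2(\lambda)=\sigma_k^2(\lambda')$ for
all values of $(y_{k-2},y_{k-1})$, and for all $k$. Comparing the coefficients of
$y_{k-1}^2$ and $y_{k-2}^2$, we find that $\beta$, and then $\gamma$, take the
same value at $\lambda_k$ and $\lambda'_k$. The recursion shows the same for
$\alpha$. Thus $\lambda=\lambda'$, a contradiction.
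\end{proof}

\subsection{State-space models with discrete innovations}

Let $E\subset\RR$ and $|\rho|<1$, and consider
\[
X_0=\Lambda_0,\qquad X_n=\rho X_{n-1}+\Lambda_n,\qquad Y_n=g(X_n)+V_n,
\]
where the $V_n$ are i.i.d.\ Gaussian with positive variance, and $g$ is Lipschitz
and injective. For linear $g$, the problem is sequence detection on a channel with
infinite impulse response. Conditions (G1) and (G2) are immediate. If
$\lambda_k\ne\lambda'_k$, then
$|X_k-X'_k|+|X_{k-1}-X'_{k-1}|\ge|\lambda_k-\lambda'_k|$. Since $X_n$ stays in a
compact interval, (G3) follows. Theorem \ref{thm:main} therefore applies for every
$|\rho|<1$ and every noise level.

\subsection{Worst-case data}

We finally show that Hypotheses 1 and 2 alone do not make the problem easy. As in
\citet{LernerParr}, the reduction is from Subset Sum, but here the model is fixed
and stable, and the instance is encoded in the observations.

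\begin{lem}
There is a stable and identifiable model of the form of Section \ref{sec:kalman}
for which it is NP-hard to compute a maximiser of $S_n$ from rational
observations in $[0,2]^6$.
\end{lem}

\begin{proof}
Let the regimes be i.i.d.\ and uniform on
$E=\{\mathsf 0,\mathsf 1,\mathsf t,\mathsf s,\mathsf r\}$. Let $X_0=(1,0,0)$,
$b=0$ and $w=0$. The matrix $4A(\lambda)$ maps $(u,x,z)$ to
\[
(u,2x,z),\quad(u,2x+u,z),\quad(u,0,z+x),\quad(u,0,z),\quad(u,x,z)
\]
for $\lambda=\mathsf 0,\mathsf 1,\mathsf t,\mathsf s,\mathsf r$ respectively. Each
$A(\lambda)$ has norm at most $3/4$ for the supremum norm, so the model is stable.
The observation $Y_n\in\RR^5\times\RR$ has identity covariance. The mean of its
first part is $2\epsilon_{\lambda_n}$, where $(\epsilon_\lambda)$ is the canonical
basis of $\RR^5$, so the model is identifiable. The mean of its last coordinate is
the third coordinate of $X_n$ if $\lambda_n=\mathsf r$, and zero otherwise.

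Let $a_1,\dots,a_m$ be positive integers, and let $0\le a_0\le\sum_{i\geq1}a_i$ be
the target. Form a word by writing each of $a_1,\dots,a_m$ in binary, most
significant digit first, followed by a blank, and by appending $\mathsf r$. Let
$n$ be its length. Set the first part of $y_k$ to $2\epsilon_\lambda$ if letter
$k$ is $\lambda$, and to $\epsilon_{\mathsf t}+\epsilon_{\mathsf s}$ if it is a
blank. Set the last coordinate to zero for $k<n$, and to $4^{-n}a_0$ for $k=n$.

Consider a path that follows the word and fills each blank with $\mathsf t$ or
$\mathsf s$. Up to a common constant, its score is
\[
-\tfrac12\,16^{-n}\Big(a_0-\sum_{i:\ \text{blank $i$ is }\mathsf t}a_i\Big)^2\ge-\tfrac12 .
\]
Any other path has score at most $-2$, because of the first five coordinates. So
any maximiser reveals whether $a_0$ is a subset sum.
\end{proof}

By Corollary \ref{cor:kalman}, adding Gaussian noise of any fixed variance to
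these hard instances makes the expected cost linear in $n$.

\section{Conclusion}

For path-dependent potentials with exponential forgetting, the most probable path
can be computed exactly at a bounded expected cost per observation. The result
concerns the maximiser only: the surviving paths are not claimed to approximate
the filtering distribution. Three questions remain. First, our constants are not
explicit and may be very large when $\tau$ is close to one or the noise is small,
so it would be useful to know how the number of survivors actually grows in these
regimes. Second, our treatment of GARCH models requires bounded data, and heavy
tails would call for a sharper domination rule. Third, we have not shown that the
survivors share a recent common ancestor. Such a property, which presumably
requires a mixing assumption, would allow decisions to be made final after a short
random delay.

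\end{document}
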